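# Jordan decompositions of commuting row contractions: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clouâtre and Timko proved that an absolutely continuous commuting row contraction has a Jordan-type decomposition, up to similarity, if it is annihilated by the multipliers that vanish to a fixed order on an interpolating sequence. We replace this hypothesis by a necessary and sufficient condition, valid for arbitrary sequences of weak-\* closed ideals. The resulting similarity bound is independent of the ideals' multiplicities and of the number of variables. For points, or affine subspaces, with unbounded multiplicities we put the condition in explicit geometric form. As a consequence, every weakly separated Bessel system of coinvariant subspaces of a complete Pick space is a Riesz system.

## 1. Introduction

Let $H=H^2_d$, $1\le d\le\infty$, be the Drury–Arveson space on the unit ball $\mathbb B$, with kernel $(1-\langle z,w\rangle)^{-1}$. Let $\mathcal M\subset H$ be its multiplier algebra. We identify a multiplier with its multiplication operator. *Ideal* means proper weak-\* closed ideal of $\mathcal M$.

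A commuting row contraction $T$ on a Hilbert space $\mathfrak H$ is *absolutely continuous* (AC) if its polynomial calculus extends to a weak-\* continuous homomorphism $f\mapsto f(T)$ on $\mathcal M$. The extension is unique and completely contractive (see [Arv, CT]). Its kernel is denoted by $\operatorname{Ann}T$.

### Previous results

Suppose that $d<\infty$, that $(\lambda_n)$ is an interpolating sequence for $\mathcal M$, and that $\operatorname{Ann}T$ contains all multipliers vanishing to one fixed order at every $\lambda_n$. Clouâtre and Timko [CT, Theorem 4.6] proved that $T$ is then similar to $\bigoplus(\lambda_nI+N_n)$ with $N_n$ nilpotent. They proved a converse for simple zeros.

Aleman, Hartz, McCarthy and Richter [AHMR] characterized interpolating sequences by weak separation and a Carleson measure condition. Hartz [H] gave a second proof through the column-row property.

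For $d=1$, arbitrary ideals are covered by the Vasyunin–Nikolski theory [N, Lecture IX]; see also [VR, Car] for unbounded multiplicities. Using that theory and the corona theorem, Dayan [D1] proved that weakly separated Bessel systems of model spaces in $H^2$ are Riesz systems. He then asked whether weak separation and the Bessel condition imply interpolation for $d$-tuples of matrices of arbitrary sizes [D2, Question 4].

There are known obstacles to extending these methods. For $d\ge2$, neither strong separation nor Carleson's product condition implies interpolation [CDH]. The Feichtinger decomposition used in [AHMR] fails for model spaces of unbounded dimension, even when $d=1$ [D1].

### New results

Let $(\mathfrak a_n)$ be a finite or infinite sequence of at least two ideals. Put $K_n=H\ominus\mathfrak a_n$, and let $P_n$ be the orthogonal projection onto $K_n$. Put $\mathfrak a=\bigcap\mathfrak a_n$. The *model* $Z$ is the compression of the coordinate multipliers to $H\ominus\mathfrak a$. Define
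$$C=\Big\|\sum_nP_n\Big\|\in[1,\infty],\qquad \delta=\inf_{n\ne l}\big(1-\|P_nP_l\|^2\big)^{1/2}.$$
The sequence $(K_n)$ is a *Bessel system* if $C<\infty$, and is *weakly separated* if $\delta>0$. It is a *Riesz system* if $\|\sum h_n\|^2\asymp\sum\|h_n\|^2$ for finite sums with $h_n\in K_n$.

We say that $T$ *splits* if there is an invertible operator $X$ such that $XTX^{-1}=\bigoplus T_n$ and $f(T_n)=0$ for all $f\in\mathfrak a_n$. Summands may act on the zero space. Each $T_n$ is similar to a restriction of $T$, so it has a weak-\* continuous calculus.

**Theorem A.** *Let $1\le d\le\infty$, and consider the following statements.*

1. *$C<\infty$ and $\delta>0$.*
2. *$(K_n)$ is a Riesz system.*
3. *For every bounded sequence $(f_n)$ in $\mathcal M$ there is $f\in\mathcal M$ with $f-f_n\in\mathfrak a_n$ for all $n$.*
4. *Every AC commuting row contraction $T$ with $\mathfrak a\subset\operatorname{Ann}T$ splits.*
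5. *The model $Z$ splits.*

*Then (1)⇔(2)⇔(3)⇒(4)⇒(5). If $K_n\cap K_l=\{0\}$ for $n\ne l$, all five are equivalent.*

*If (1) holds, then in (4) one can take $T_n$ to be the restriction of $T$ to $\mathfrak H_n=\bigcap_{f\in\mathfrak a_n}\ker f(T)$, with*
$$\operatorname{Ann}T_n=\operatorname{Ann}T+\mathfrak a_n,\qquad \|X\|\,\|X^{-1}\|\le C\,(e/\delta)^{eC}.$$

The exponent of $1/\delta$ has to grow linearly in $C$ (Example 2).

For multiple zeros we determine exactly when (1) holds. Let $d<\infty$, and let $\beta$ be the hyperbolic metric on $\mathbb B$:
$$\cosh^2\beta(z,w)=\frac{|1-\langle z,w\rangle|^2}{(1-|z|^2)(1-|w|^2)}.\tag{1.1}$$
A *slice* is a set $V=(a+W)\cap\mathbb B$, where $W\subsetneq\mathbb C^d$ is a complex linear subspace and $a\in W^\perp\cap\mathbb B$. Points are slices. Let $\mathfrak v(V,m)$ be the ideal of multipliers that *vanish to order $m$* on $V$, meaning that all derivatives of order less than $m$ vanish there. A sequence $(c_n)$ in $\mathbb B$ is *Carleson* if $\sum(1-|c_n|^2)|f(c_n)|^2\lesssim\|f\|^2$ for $f\in H$.

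**Theorem B.** *Let $d<\infty$. Let $V_n=(a_n+W_n)\cap\mathbb B$ be pairwise disjoint slices, let $m_n\ge1$ be arbitrary integers, and put $\mathfrak a_n=\mathfrak v(V_n,m_n)$. Then each of (1)–(5) is equivalent to the following pair of conditions:*
$$\inf_{n\ne l}\frac{\sinh^2\beta(V_n,V_l)}{m_nm_l}>0,\tag{Sep}$$
$$c_n=\frac{a_n}{1+m_n(1-|a_n|^2)}\quad\text{is a Carleson sequence.}\tag{Car}$$

For points this gives the sharp form of the theorem of Clouâtre and Timko.

**Corollary C.** *Let $d<\infty$, let $\lambda_n\in\mathbb B$ be distinct, and let $m_n\ge1$. The following are equivalent.*

- *Every AC commuting row contraction $T$ annihilated by $\bigcap\mathfrak v(\lambda_n,m_n)$ is similar to a tuple $\bigoplus(\lambda_nI+N_n)$ with $N_n^\alpha=0$ for $|\alpha|=m_n$.*
- *(Sep) and (Car) hold for $V_n=\{\lambda_n\}$.*

*In that case the blocks can be chosen to be AC row contractions, and a polynomial annihilates the $n$-th block exactly when its germ at $\lambda_n$ lies in the ideal generated by the germs of $\operatorname{Ann}T$.*

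Conditions (Sep) and (Car) hold when $(\lambda_n)$ is interpolating and $(m_n)$ is bounded, which is the case treated in [CT].

**Corollary D.** *(a) In a separable irreducible complete Pick space, every weakly separated Bessel system of multiplier-coinvariant subspaces is a Riesz system.*

*(b) Let $Z_n$ be commuting $d$-tuples of matrices, of arbitrary sizes and of row norm less than $1$. The problem $f(Z_n)=f_n(Z_n)$, $n\geq 1$, is solvable in $\mathcal M$ for every bounded $(f_n)$ if and only if the spaces $H\ominus\operatorname{Ann}Z_n$ form a weakly separated Bessel system.*

Part (b) answers the commuting case of Dayan's question. We do not treat noncommuting tuples.

To my knowledge, the sufficiency of (1) in Theorem A, and Theorem B, are new for every $d\geq2$. The other implications in Theorem A follow standard lines. The two main new tools are an estimate for products of multipliers (Lemma 2) and a local estimate that is uniform in the multiplicity (Lemma 6).

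## 2. Preliminaries

We use three published results, each valid for $1\le d\le\infty$.

**Ideals and subspaces** [DRS, Theorem 2.4]. Taking closures in $H$ is a bijection from weak-\* closed ideals to closed invariant subspaces. Its inverse is $N\mapsto N\cap\mathcal M$. In particular, a multiplier orthogonal to $K_n$ belongs to $\mathfrak a_n$.

**Commutant lifting** [BTV, Theorem 5.1]. Let $K\subset H\otimes\mathcal E$ and $K'\subset H\otimes\mathcal E'$ be coinvariant. Let $Y:K\to K'$ be bounded and intertwine the compressions of the scalar multipliers. Then there is a $B(\mathcal E,\mathcal E')$-valued multiplier $\Phi$ with $\|\Phi\|=\|Y\|$ and $\Phi^*|_{K'}=Y^*$.

**Column-row property** [H]. If $\phi_n\in\mathcal M$ and $\sum\phi_n^*\phi_n\le CI$, then $\sum\phi_n\phi_n^*\le CI$.

Since $\mathcal M$ is dense in $H$, we have $h\in K_n$ if and only if $f^*h=0$ for all $f\in\mathfrak a_n$. The next lemma is well known for point evaluations; see [AHMR].

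**Lemma 1.** *(a) We have $\sum P_n\le CI$ if and only if there are $\phi_n\in\mathcal M$ with $1-\phi_n\in\mathfrak a_n$ and $\sum\phi_n^*\phi_n\le CI$.*

*(b) We have $1-\|P_nP_l\|^2\ge M^{-2}$ if and only if there is $\psi\in\mathfrak a_n$ with $1-\psi\in\mathfrak a_l$ and $\|\psi\|\le M$.*

*Proof.* (a) If the $\phi_n$ exist, then $\|P_nf\|=\|P_n\phi_nf\|\le\|\phi_nf\|$. Conversely, the map $f\mapsto(P_nf)$ from $H$ to $\bigoplus K_n\subset H\otimes\ell^2$ is an intertwiner of norm at most $\sqrt C$. It lifts to a column $(\phi_n)$ of the same norm with $P_n\phi_nf=P_nf$. Taking $f=1$ gives $1-\phi_n\perp K_n$.

(b) The inequality says that $\|h_l\|\le M\|h_n+h_l\|$ for $h_n\in K_n$ and $h_l\in K_l$. If $\psi$ exists, this follows from $\psi^*(h_n+h_l)=h_l$.

Conversely, the inequality makes $K_n+K_l$ a closed coinvariant subspace. The map $h_n+h_l\mapsto h_l$ on it has norm at most $M$ and commutes with adjoints of multipliers. It is therefore the restriction of some $\psi^*$ with $\|\psi\|\le M$. Then $\psi\perp K_n$ and $1-\psi\perp K_l$. ∎

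## 3. Proof of Theorem A

The main step is to pass from separating two ideals to separating one ideal from all the others. In $H^\infty$ the following lemma is a pointwise inequality. The column-row property allows us to prove it in multiplier norm.

**Lemma 2.** *Let $\phi_n,\psi_n\in\mathcal M$ satisfy $\sum\phi_n^*\phi_n\le CI$ and $\|\psi_n\|\le M$. For every integer $L\ge1$ and every finite set $F$ of indices,*
$$\Big\|\prod_{n\in F}(1-\psi_n\phi_n^{2L})\Big\|\le\exp\big(LCM^{1/L}\big).$$

*Proof.* For $\sigma\subset F$ write $\phi_\sigma=\prod_{n\in\sigma}\phi_n$, and define $\psi_\sigma$ in the same way. A set of size $j$ has $j!$ orderings, and multipliers commute. Hence
$$\sum_{|\sigma|=j}\phi_\sigma^*\phi_\sigma\le\frac1{j!}\sum_{n_1,\dots,n_j\in F}(\phi_{n_1}\cdots\phi_{n_j})^*(\phi_{n_1}\cdots\phi_{n_j})\le\frac{C^j}{j!}I.$$
In particular $\|\phi_\sigma\|^2\le C^j/j!$ when $|\sigma|=j$. By the column-row property, also $\sum_{|\sigma|=j}\phi_\sigma\phi_\sigma^*\le (C^j/j!)I$.

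Expand the product as
$$\sum_{j\ge0}(-1)^j\sum_{|\sigma|=j}\phi_\sigma\,\big(\psi_\sigma\phi_\sigma^{2L-2}\big)\,\phi_\sigma .$$
The inner sum is a row times a diagonal matrix times a column. Its norm is therefore at most
$$M^j(C^j/j!)^L=(x^j/j!)^L,\qquad x=CM^{1/L}.$$
Finally, $\sum_j(x^j/j!)^L\le(\sum_jx^j/j!)^L=e^{Lx}$. ∎

**Separating multipliers.** Assume (1), and take $\phi_n$ as in Lemma 1(a). For $l\ne n$, Lemma 1(b) gives $\psi_{nl}\in\mathfrak a_n$ with $1-\psi_{nl}\in\mathfrak a_l$ and $\|\psi_{nl}\|\le1/\delta$. Put $L=1+\lfloor\log(1/\delta)\rfloor$, so that $\delta^{-1/L}\le e$. Define
$$\theta_{n,N}=\prod_{l\le N,\ l\ne n}(1-\psi_{nl}\phi_l^{2L}).$$
By Lemma 2,
$$\|\theta_{n,N}\|\le e^{eCL}\le\Theta:=(e/\delta)^{eC}.$$
Every factor is congruent to $1$ modulo $\mathfrak a_n$, and the $l$-th factor belongs to $\mathfrak a_l$. So a weak-\* cluster point $\theta_n$ of $(\theta_{n,N})_N$ satisfies
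$$\|\theta_n\|\le\Theta,\qquad 1-\theta_n\in\mathfrak a_n,\qquad\theta_n\in\mathfrak a_l\quad(l\ne n).\tag{3.1}$$

**(1)⇒(3).** We now use the row-diagonal-column argument of [AHMR, H]. Given a bounded sequence $(f_n)$, put
$$f=\sum_n\phi_n(\theta_nf_n)\phi_n.\tag{3.2}$$
The row and the column formed by the $\phi_n$ have norm at most $\sqrt C$. Hence the partial sums have norm at most $C\Theta\sup\|f_n\|$ and converge strongly, and so weak-\*. By (3.1), $f-f_n\in\mathfrak a_n$ for every $n$.

**(1)⇒(4), with the estimates.** Suppose that $\mathfrak a\subset\operatorname{Ann}T$, and put $Q_n=\theta_n(T)$. Since $\theta_n\mathfrak a_n\subset\mathfrak a$, the range of $Q_n$ lies in $\mathfrak H_n$. By (3.1), $Q_n$ is the identity on $\mathfrak H_n$ and is zero on $\mathfrak H_l$ for $l\ne n$.

The operator $\phi_n(T)$ is also the identity on $\mathfrak H_n$, so $Q_n\phi_n(T)=\phi_n(T)Q_n=Q_n$. When all $f_n=1$, the sum (3.2) is congruent to $1$ modulo $\mathfrak a$. Since $T$ is AC, it follows that $\sum Q_n=I$ in the weak-\* topology.

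The calculus is completely contractive. Thus, for $h\in\mathfrak H$ and $h_n\in\mathfrak H_n$,
$$\sum\|Q_nh\|^2\le\Theta^2\sum\|\phi_n(T)h\|^2\le C\Theta^2\|h\|^2,$$
$$\Big\|\sum h_n\Big\|^2=\Big\|\sum\phi_n(T)h_n\Big\|^2\le C\sum\|h_n\|^2 .$$
So $Xh=(Q_nh)_n$ defines an invertible operator $\mathfrak H\to\bigoplus\mathfrak H_n$, with inverse $(h_n)\mapsto\sum h_n$. It satisfies $\|X\|\|X^{-1}\|\le C\Theta$ and $XTX^{-1}=\bigoplus T_n$, where $T_n=T|_{\mathfrak H_n}$.

Clearly $\operatorname{Ann}T+\mathfrak a_n\subset\operatorname{Ann}T_n$. If $f(T_n)=0$, then $f\theta_n\in\operatorname{Ann}T$ and $f(1-\theta_n)\in\mathfrak a_n$. This gives the reverse inclusion.

**(3)⇒(2).** Apply the open mapping theorem to the map from $\mathcal M$ onto the $\ell^\infty$-sum of the quotients $\mathcal M/\mathfrak a_n$. It gives a constant $A$ such that, for every choice of signs $\varepsilon_n$, some $f$ with $\|f\|\le A$ satisfies $f-\varepsilon_n\in\mathfrak a_n$ for all $n$. For $h_n\in K_n$, the operator $f^*$ interchanges the finite sums $\sum h_n$ and $\sum\varepsilon_nh_n$. Averaging over signs gives
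$$A^{-2}\sum\|h_n\|^2\le\Big\|\sum h_n\Big\|^2\le A^2\sum\|h_n\|^2.$$

**(2)⇒(1).** The upper Riesz bound says that $(h_n)\mapsto\sum h_n$ is bounded. Its adjoint is $f\mapsto(P_nf)$, so $C<\infty$. The lower bound gives $\|h_l\|\lesssim\|h_n+h_l\|$ uniformly for $n\ne l$, so $\delta>0$.

**(4)⇒(5).** The model is an AC commuting row contraction annihilated by $\mathfrak a$.

**(5)⇒(2), when $K_n\cap K_l=\{0\}$ for $n\ne l$.** Let $XZX^{-1}=\bigoplus T_n$ act on $\bigoplus\mathfrak K_n$. Since polynomials are weak-\* dense in $\mathcal M$,
$$f^*X^*=X^*\bigoplus f(T_n)^*\qquad(f\in\mathcal M).$$
Hence $X^*\mathfrak K_n\subset K_n$.

Conversely, let $h\in K_n$, and write $h=\sum_lX^*y_l$ with $y_l\in\mathfrak K_l$. For $f\in\mathfrak a_n$ we have $f^*h=0$, so $f(T_l)^*y_l=0$ for all $l$. Thus $X^*y_l\in K_n\cap K_l$, which forces $y_l=0$ for $l\ne n$. Therefore $K_n=X^*\mathfrak K_n$. The image of an orthogonal system under an invertible operator is a Riesz system. ∎

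## 4. Separation of slices

In Sections 4 and 5, $d<\infty$ and $\mathfrak a_n=\mathfrak v(V_n,m_n)$. We use standard facts about the ball [R, Chapter 2].

The metric $\beta$ is geodesic and invariant under automorphisms, and automorphisms map slices to slices. Let $\varphi_a$ be the involution exchanging $0$ and $a$. For $a=t\mathbf e_1$ with $0\le t<1$,
$$\varphi_a(z_1,z')=\Big(\frac{t-z_1}{1-tz_1},\ \frac{-\sqrt{1-t^2}\,z'}{1-tz_1}\Big).\tag{4.1}$$
Let $k_a(z)=\sqrt{1-|a|^2}/(1-\langle z,a\rangle)$ be the normalized kernel. The operator $U_af=k_a\cdot(f\circ\varphi_a)$ is unitary on $H$. It sends $k_z$ to a unimodular multiple of $k_{\varphi_a(z)}$ and conjugates a multiplier $\psi$ to $\psi\circ\varphi_a$ [DRS, Section 4].

Let $P_{V,m}$ be the projection onto $H\ominus\mathfrak v(V,m)$. If $V=W\cap\mathbb B$ for a coordinate subspace $W$, its range is spanned by the monomials of degree less than $m$ in the $W^\perp$ variables. Applying automorphisms, we see that for every slice, $\ker P_{V,m}$ consists of the functions in $H$ that vanish to order $m$ on $V$.

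**Lemma 3.** *We have $\|(I-P_{V,m})k_z\|=\tanh^m\beta(z,V)$. Consequently,*
$$|\psi(z)|\le\|\psi\|\,m^{-1/2}\sinh\beta(z,V)\qquad(\psi\in\mathfrak v(V,m)).$$

*Proof.* We may assume that $V=W\cap\mathbb B$. Write $z=u+v$ with $u\perp W$ and $v\in W$. For $y\in V$, (1.1) gives
$$\cosh^2\beta(z,y)=\frac{1-|v|^2}{1-|z|^2}\cosh^2\beta(v,y).$$
So $v$ is the unique point of $V$ nearest to $z$, and
$$\tanh^2\beta(z,V)=\frac{|u|^2}{1-|v|^2}.\tag{4.2}$$
Expanding the kernel by degree in the $W^\perp$ variables,
$$\|(I-P_{V,m})k_z\|^2=(1-|z|^2)\sum_{j\ge m}\frac{|u|^{2j}}{(1-|v|^2)^{j+1}}=\Big(\frac{|u|^2}{1-|v|^2}\Big)^m.$$
For the second assertion, use $\psi(z)=\langle\psi k_z,(I-P_{V,m})k_z\rangle$ together with $\coth^{2m}x=(1+\sinh^{-2}x)^m\ge m\sinh^{-2}x$. ∎

For $0<\varepsilon\le1$ put $x_n=\operatorname{arsinh}(\varepsilon\sqrt{m_n})$, and define the tubes
$$E_n(\varepsilon)=\{z:\beta(z,V_n)<x_n\},\qquad E_n=E_n(1).$$
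Since $\sinh(x+b)\ge e^b\sinh x$ for $x,b\ge0$,
$$z\in E_n\quad\Longrightarrow\quad\beta(z,V_n)<x_n+\log(1/\varepsilon).\tag{4.3}$$

**Proposition 4.** *The following are equivalent: (i) $\delta>0$; (ii) (Sep); (iii) the tubes $E_n(\varepsilon)$ are pairwise disjoint for some $\varepsilon$. They imply that the $E_n$ have bounded overlap, that is, $\sum\mathbf 1_{E_n}$ is bounded.*

*Proof.* **(ii)⇔(iii).** Two tubes are disjoint exactly when $\beta(V_n,V_l)\ge x_n+x_l$. The addition formula gives
$$2\varepsilon^2\sqrt{m_nm_l}\le\sinh(x_n+x_l)\le3\varepsilon\sqrt{m_nm_l},$$
and the equivalence follows.

**(i)⇒(iii).** Take $\psi$ from Lemma 1(b) with $M=1/\delta$. At a point $z\in E_n(\varepsilon)\cap E_l(\varepsilon)$, Lemma 3 gives
$$1\le|\psi(z)|+|1-\psi(z)|\le(2M+1)\varepsilon.$$
This is impossible for $\varepsilon<1/(2M+1)$.

**(iii)⇒(i).** Fix $n\ne l$. We first show that the positive distance $\beta(V_n,V_l)$ is attained. We have
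$$|z-w|^2\le2|1-\langle z,w\rangle|=2\cosh\beta(z,w)\sqrt{(1-|z|^2)(1-|w|^2)}.$$
So if the distance is not attained, a minimizing sequence produces a point $\zeta\in\partial\mathbb B$ in the closures of both slices. The line joining $\zeta$ to a point of $\mathbb B$ is not orthogonal to $\zeta$. Hence there are $u,u'\perp\zeta$ such that, for small $\tau>0$,
$$z_\tau=\zeta-\tau(\zeta+u)\in V_n,\qquad w_\tau=\zeta-\tau(\zeta+u')\in V_l.$$
Each of $1-|z_\tau|^2$, $1-|w_\tau|^2$ and $1-\langle z_\tau,w_\tau\rangle$ equals $2\tau+O(\tau^2)$. Thus $\beta(z_\tau,w_\tau)\to0$, a contradiction.

After an automorphism, the distance is attained at $0\in V_n$ and $\rho\mathbf e_1\in V_l$, where $0<\rho<1$. Each of these points is the nearest point of its slice to the other. By the proof of Lemma 3, $V_n\subset\{z_1=0\}$. Since $\rho\mathbf e_1$ has the least Euclidean norm in $V_l$, also $V_l\subset\{z_1=\rho\}$.

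Put $b(\xi)=(\rho-\xi)/(1-\rho\xi)$, $g=b^{-m_l}$ and $\tau=\tanh x_n$. The triangle inequality gives $|b(\xi)|\ge\tanh x_l$ for $|\xi|\le\tau$. For every index $j$,
$$\coth^{m_j}x_j=\Big(1+\frac1{\varepsilon^2m_j}\Big)^{m_j/2}\le e^{1/(2\varepsilon^2)}.$$
Let $S$ be the nilpotent Jordan block of size $m_n$. It is similar to $\tau S$ through a diagonal matrix of condition number at most $\tau^{-m_n}$. By von Neumann's inequality,
$$\|g(S)\|\le\tau^{-m_n}\sup_{|\xi|\le\tau}|g(\xi)|\le e^{1/\varepsilon^2}.$$

The Carathéodory–Fejér theorem gives $h\in H^\infty(\mathbb D)$ with $\|h\|_\infty\le e^{1/\varepsilon^2}$ and $h-g=O(\xi^{m_n})$. Put $\psi(z)=h(z_1)b(z_1)^{m_l}$. Since $z_1$ is a contractive multiplier, von Neumann's inequality gives $\|\psi\|\le e^{1/\varepsilon^2}$. Moreover $\psi\in\mathfrak a_l$ and $1-\psi\in\mathfrak a_n$. By Lemma 1(b), $\delta\ge e^{-1/\varepsilon^2}$.

**Bounded overlap.** Assume (iii), and put $x_*=\operatorname{arsinh}\varepsilon\le x_n$. Let $z\in E_n$. By (4.3), moving from $z$ along a geodesic towards $V_n$ we find $y_n$ with
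$$\beta(y_n,V_n)\le x_n-x_*,\qquad\beta(y_n,z)\le x_*+\log(1/\varepsilon).$$
The open ball of radius $x_*$ about $y_n$ lies in $E_n(\varepsilon)$. For the different $n$ with $z\in E_n$, these balls are disjoint and lie within distance $2x_*+\log(1/\varepsilon)$ of $z$. Comparing invariant volumes bounds their number in terms of $d$ and $\varepsilon$. ∎

## 5. The Bessel condition for slices

We use an energy density adapted to the affine maps from $\mathbb B$ onto the tubes. Treat $z$ as a column vector and put $G(z)=I-zz^*$. Regard the $d$-th derivative $f^{(d)}(z)$ as a linear functional on $(\mathbb C^d)^{\otimes d}$. Define
$$\omega_f(z)=\frac2{(2d)!}\,f^{(d)}(z)\,G(z)^{\otimes d}\,f^{(d)}(z)^*\ \ge0.$$
Let $\nu$ be normalized Euclidean volume on $\mathbb B$.

**Lemma 5.** *For $f\in H$,*
$$4^{-d}\|(I-P_{0,d})f\|^2\le\int_{\mathbb B}\omega_f\,d\nu\le\|f\|^2.$$

*Proof.* The quadratic form $\int\omega_f\,d\nu$ is invariant under unitary changes of variable. The spaces of homogeneous polynomials are inequivalent irreducible representations of the unitary group. By Schur's lemma, for a polynomial with homogeneous parts $f_j$ the form equals $\sum q_j\|f_j\|^2$, where $q_j=0$ for $j<d$.

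For $j\ge d$, evaluate the form at the unit vector $z_1^j$. Under $\nu$, the variable $x=|z_1|^2$ has density $d(1-x)^{d-1}$. Hence
$$q_j=\frac{2d}{(2d)!}\Big(\frac{j!}{(j-d)!}\Big)^2\int_0^1x^{j-d}(1-x)^{2d-1}\,dx=\prod_{i=1}^d\frac{j-d+i}{j+i}.$$
This lies between $\binom{2d}d^{-1}\ge4^{-d}$ and $1$, which proves the lemma for polynomials.

For general $f$, the Taylor polynomials converge to $f$ in $H$. By the upper bound, their $d$-th derivatives are Cauchy in the weighted $L^2$ norm defining the form. They also converge pointwise to $f^{(d)}$. So both inequalities pass to the limit. ∎

**Lemma 6.** *Let $V=(a+W)\cap\mathbb B$ be a slice and let $m\ge1$. Put*
$$E=\{z:\sinh^2\beta(z,V)<m\},\qquad c=\frac a{1+m(1-|a|^2)}.$$
*Then $c\in E$, and for all $f\in H$,*
$$\|P_{V,m}f\|^2\le e\,\|P_{c,d}f\|^2+e\,8^d\int_E\omega_f\,d\nu.$$

*Proof.* After a rotation, $a=t\mathbf e_1$ with $0\le t<1$, and $W$ is spanned by a subset of $\{\mathbf e_2,\dots,\mathbf e_d\}$. Put
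$$r=\sqrt{\frac m{m+1}},\qquad s=\frac{1-t^2}{1-r^2t^2}\in(0,1].$$
Let $D$ be the diagonal matrix equal to $1$ on $W$ and to $r$ on $W^\perp$. The operator $Rg=g\circ D$ multiplies each monomial of degree $j$ in the $W^\perp$ variables by $r^j$. Thus $J=U_{ra}RU_a$ is a contraction on $H$. Since $\varphi_a(W\cap\mathbb B)=V$ and $r^{-2m}\le e$,
$$\|P_{V,m}f\|^2=\|P_{W\cap\mathbb B,m}U_af\|^2\le e\|RU_af\|^2=e\|Jf\|^2.\tag{5.1}$$

We compute $J$. If $y=\varphi_{ra}(z)$, then $1-rty_1=(1-r^2t^2)/(1-rtz_1)$. Substituting this into the definition of $U_a$ and into (4.1) gives
$$Jf=\sqrt s\;f\circ A,\qquad A(z):=\varphi_a(D\varphi_{ra}(z))=c+Bz,$$
where
$$c=\frac{(1-r^2)t}{1-r^2t^2}\,\mathbf e_1,\qquad B=\sqrt s\,D\operatorname{diag}(\sqrt s,1,\dots,1).$$
This $c$ agrees with the one in the statement. By (4.2), $D\mathbb B=\{z:\tanh\beta(z,W\cap\mathbb B)<r\}$. Hence $A(\mathbb B)=E$, and $c=A(0)\in E$.

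We claim that
$$BG(z)B^*\le s\,G(A(z)).\tag{5.2}$$
A direct calculation gives $|c|^2=(1-s)(1-r^2s)$. So $w=A(z)$ can be written as
$$w=\sqrt{1-s}\,\big(\sqrt{1-r^2s}\,\mathbf e_1\big)+\sqrt s\,\big(s^{-1/2}Bz\big).$$
By the Cauchy–Schwarz inequality,
$$ww^*\le(1-r^2s)\mathbf e_1\mathbf e_1^*+s^{-1}Bzz^*B^*.$$
Comparing diagonal entries gives
$$BB^*\le s\big(I-(1-r^2s)\mathbf e_1\mathbf e_1^*\big).$$
Multiplying the first inequality by $s$ and adding the second proves (5.2).

Since $A$ is affine, $(f\circ A)^{(d)}(z)=f^{(d)}(A(z))B^{\otimes d}$. Tensor powers preserve the order of positive matrices, so (5.2) gives $\omega_{Jf}\le s^{d+1}\,\omega_f\circ A$. Also $|\det B|^2\ge r^{2d}s^{d+1}\ge2^{-d}s^{d+1}$. Changing variables,
$$\int_{\mathbb B}\omega_{Jf}\,d\nu\le2^d\int_E\omega_f\,d\nu.\tag{5.3}$$

Finally, $J$ maps functions vanishing to order $d$ at $c$ to functions vanishing to order $d$ at $0$. Therefore
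$$\|P_{0,d}Jf\|=\|P_{0,d}JP_{c,d}f\|\le\|P_{c,d}f\|.$$
Combine this with (5.1), (5.3) and Lemma 5 applied to $Jf$. ∎

We also need the stability of Carleson sequences. The proof uses the real part of the kernel, an idea from [ARS].

**Lemma 7.** *If $(z_n)$ is Carleson and $\sup_n\beta(z_n,z_n')<\infty$, then $(z_n')$ is Carleson.*

*Proof.* A sequence is Carleson exactly when the finite Gram matrices $\Gamma$ of its normalized kernels are uniformly bounded. Both $\Gamma$ and its entrywise conjugate are positive. So the entrywise real part satisfies $\|\operatorname{Re}\Gamma\|\le\|\Gamma\|\le2\|\operatorname{Re}\Gamma\|$. Its entries are the positive numbers
$$\operatorname{Re}\langle k_w,k_z\rangle=\sqrt{(1-|z|^2)(1-|w|^2)}\ \frac{(1-|z|^2)+(1-|w|^2)+|z-w|^2}{2|1-\langle z,w\rangle|^2}.$$

Suppose that $\beta(z,z')\le b$. By (1.1) and the inequality $|1-\langle z,w\rangle|\ge(1-|z|^2)/2$,
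$$1-|z|^2\asymp1-|z'|^2\asymp|1-\langle z,z'\rangle|\gtrsim|z-z'|^2,$$
with constants depending only on $b$. The triangle inequality for $|1-\langle z,w\rangle|^{1/2}$ [R, Proposition 5.1.2] then gives $|1-\langle z,w\rangle|\asymp|1-\langle z',w\rangle|$ for all $w\in\mathbb B$.

So replacing $z$ by $z'$ changes the displayed entry by a bounded factor, and the same holds in the other variable. Matrices with comparable positive entries have comparable norms. ∎

**Proposition 8.** *We have $C<\infty$ if and only if the tubes $E_n$ have bounded overlap and (Car) holds.*

*Proof.* Assume bounded overlap and (Car). Condition (Car) says that $\sum P_{c_n,1}$ is bounded. Lemma 1(a) gives a bounded column $(\phi_n)$ with $\phi_n(c_n)=1$. The multipliers
$$1-(1-\phi_n)^d=\Big(\sum_{j<d}(1-\phi_n)^j\Big)\phi_n$$
also form a bounded column, and they are congruent to $1$ modulo $\mathfrak v(c_n,d)$. By Lemma 1(a) again, $\sum P_{c_n,d}$ is bounded. Summing the estimate of Lemma 6 over $n$ and using Lemma 5, we get
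$$C\le e\Big\|\sum P_{c_n,d}\Big\|+e\,8^d\sup_z\sum\mathbf 1_{E_n}(z)<\infty.$$

Conversely, assume $C<\infty$. For $z\in E_n$, Lemma 3 gives
$$\|P_nk_z\|^2\ge1-\Big(\frac{m_n}{m_n+1}\Big)^{m_n}\ge\frac12.$$
So no point lies in more than $2C$ tubes.

Take $\phi_n$ from Lemma 1(a), and put $\varepsilon=1/(2+2\sqrt C)$. Since $c_n\in E_n$, (4.3) gives $w_n\in E_n(\varepsilon)$ with $\beta(w_n,c_n)\le\log(1/\varepsilon)$. Lemma 3 applied to $1-\phi_n$ gives $|\phi_n(w_n)|\ge1/2$. Therefore
$$\sum(1-|w_n|^2)|f(w_n)|^2\le4\sum|\langle\phi_nf,k_{w_n}\rangle|^2\le4C\|f\|^2.$$
By Lemma 7, $(c_n)$ is Carleson. ∎

**Proof of Theorem B.** By Propositions 4 and 8, statement (1) is equivalent to (Sep) together with (Car). By Theorem A, it remains to check that $K_n\cap K_l=\{0\}$ for disjoint slices.

Consider the affine hulls of $V_n$ and $V_l$. If they are disjoint, put $q=0$. Otherwise let $\zeta$ be the point of their intersection nearest to $0$, so that $|\zeta|\ge1$, and put $q(z)=\langle z,\zeta\rangle/|\zeta|^2$. In either case linear algebra gives $1-q=p+p'$, where $p$ and $p'$ are affine functions vanishing on $V_n$ and $V_l$ respectively.

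Hence $(1-q)^{m_n+m_l}\in\mathfrak a_n+\mathfrak a_l$, and its adjoint annihilates $K_n\cap K_l$. But $q$ is a linear form with $\|q\|\le1$, so $q^{*j}\to0$ strongly and $I-q^*$ is injective. Thus $K_n\cap K_l=\{0\}$. ∎

## 6. Corollaries and examples

**Proof of Corollary C.** A tuple $\lambda I+N$ with a weak-\* continuous calculus is annihilated by $\mathfrak v(\lambda,m)$ if and only if $N^\alpha=0$ for $|\alpha|=m$. Indeed, $(z-\lambda)^\alpha\in\mathfrak v(\lambda,m)$ for such $\alpha$. Conversely, if these powers vanish, the calculus is given by the Taylor polynomial of degree $m-1$ at $\lambda$, by weak-\* density of the polynomials. The equivalence therefore follows from Theorem B.

Take the blocks $T_n$ of Theorem A. If $p(T_n)=0$, then $p\theta_n\in\operatorname{Ann}T$. Since $\theta_n(\lambda_n)=1$, the germ of $p$ lies in the stated ideal of germs.

Conversely, suppose that $p=\sum g_jf_j$ near $\lambda_n$, with $f_j\in\operatorname{Ann}T$ and $g_j$ holomorphic. Replacing each $g_j$ by its Taylor polynomial of degree $m_n-1$ shows that $p\in\operatorname{Ann}T+\mathfrak a_n=\operatorname{Ann}T_n$. ∎

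To recover the theorem of [CT], recall that an interpolating sequence is $\beta$-separated and Carleson. If $m_n\le m$ for all $n$, then (Sep) is immediate. Also $\beta(c_n,\lambda_n)\le\operatorname{arsinh}\sqrt m$, so Lemma 7 gives (Car).

**Proof of Corollary D.** (a) By [AM], such a space can be identified with a coinvariant subspace of some $H^2_d$, $d\le\infty$, in such a way that the compressions of elements of $\mathcal M$ are multipliers of the space. Its nonzero coinvariant subspaces are then coinvariant in $H^2_d$. So they have the form $H\ominus\mathfrak a_n$, and (1)⇒(2) applies.

(b) This is (1)⇔(3) for $\mathfrak a_n=\operatorname{Ann}Z_n$. ∎

**Example 1 (an exact threshold for the multiplicities).** Consider the interpolating sequence $\lambda_n=\sqrt{1-1/n!}\,\mathbf e_1$, $n\ge1$, with multiplicities $m_n=\lceil n^p\rceil$, where $p\ge0$.

For $l>n$ we have $\sinh^2\beta(\lambda_n,\lambda_l)\asymp l!/n!$. So (Sep) holds exactly when $p\le1/2$. Also $1-|c_n|\asymp m_n/n!$, so $(c_n)$ satisfies Carleson's condition for $H^2(\mathbb D)$. Restriction to the first coordinate disc is a contraction $H\to H^2(\mathbb D)$, so (Car) holds for every $p$.

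Thus every AC commuting row contraction annihilated by $\bigcap\mathfrak v(\lambda_n,m_n)$ has the decomposition of Corollary C if and only if $p\le1/2$. The theorem of [CT] covers only $p=0$.

**Example 2 (the exponent in Theorem A).** Fix $N\ge2$ and $d=1$. Take simple zeros at $\lambda_n=te^{2\pi in/N}$, $1\le n\le N$, and let $t\to0$. Then $C\le N$ and $\delta\asymp_Nt$.

Suppose that $X$ splits the model. The proof of (5)⇒(2) shows that the projection onto $K_1$ along $K_2+\dots+K_N$ has norm at most $\|X\|\|X^{-1}\|$. That norm is the reciprocal of the distance from $k_{\lambda_1}$ to $K_2+\dots+K_N$. Hence
$$\|X\|\|X^{-1}\|\ge\prod_{n=2}^N\Big|\frac{1-\bar\lambda_n\lambda_1}{\lambda_1-\lambda_n}\Big|\asymp_N\delta^{-(N-1)}\ge\delta^{-(C-1)}.$$
So the exponent $eC$ has the correct order of growth.
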